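\documentclass[prr,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Polynomial-time absorption to fluctuating bunching states in noisy boson networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that random on-site loss absorbs postselected free bosons into a fluctuating bunching state at a rate that is only polynomially small in the system size.
For smoothly distributed noise of strength $\beta\le1$ on $X$ modes that are all connected within $D$ steps, the noisy spectral gap is at least of order $\beta^2/(XD)$, up to logarithms.
Box-distributed noise costs one more factor of $X$.
The bound needs no randomness in the network, applies to nearest-neighbor circuits, and is sharp up to a factor $\ln X$ for Haar-random networks with smooth noise.
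The resulting bound on the absorption time grows only logarithmically with the number of bosons.
We also show that, at fixed size, the gap is exactly of order $\beta^2$ in the models for which this law was proposed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
How quickly a system forgets its initial state is a basic question about non-equilibrium dynamics.
When one generator is applied repeatedly, its spectrum usually gives the answer.
When the generator changes randomly in time, one needs the spectrum of a product of non-commuting random matrices, and its dependence on the system size is hard to control.

Free bosons with random loss and postselection are a simple instance.
Chen \cite{Chen} observed numerically that all bosons in a noisy one-dimensional circuit end up in the same mode, which makes boson sampling \cite{AA} classically easy (see Ref.~\cite{MH1} for noiseless dynamics).
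Mochizuki and Hamazaki \cite{MH} named the outcome a fluctuating bunching state and characterized the absorption by a noisy spectral gap $\Delta$.
Their numerics gave $\Delta>0$, with $\Delta\propto1/X$ for a circuit of $X$ modes.
They also argued that relaxation times scale as $\beta^{-2}$ with the noise strength $\beta$.
That argument rests on a short-time expansion, on a moment inequality that becomes trivial for the circuit of Ref.~\cite{Chen}, and on the assumption that different relaxation times scale alike.
It gives no proven lower bound on $\Delta$.

The gap is the difference of the first two Lyapunov exponents, for which several kinds of rigorous results exist.
Classical criteria give positivity without a rate \cite{GR,GM,BQ}.
Isotropic ensembles are exactly solvable \cite{Newman}, and weak-noise expansions are available at fixed size \cite{SB,SSB}.
Bednarski, DeWitt, and Quas \cite{BDQ} proved gaps of order $\beta^2$ when all $X^2$ matrix elements are perturbed, with no explicit dependence on $X$.
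Closest to the present work, Drogin \cite{Drogin} bounded all Lyapunov gaps by the smoothness of the probability density on the matrix group.
This yields gaps of order $\beta^2/X$ for dense additive noise, and of order $1/X$ for transfer matrices with dense Gaussian blocks.
A fixed network with on-site loss has only $X$ random parameters per step.
It takes of order $X$ steps before the product can have such a density, and we know of no polynomial estimate of its smoothness.

In this work, we bound the first gap from below using on-site noise alone.
The bound is explicit, holds at finite times, and does not require $\beta$ to decrease with $X$.
It implies absorption in polynomial time for all Fock states, even in nearest-neighbor circuits.
The proof follows a martingale of functions on a Bloch sphere, whose Dirichlet energy has to grow at every step.

Section~\ref{sec:general} states the bound and explains its mechanism.
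Section~\ref{sec:models} evaluates it for specific networks.
Section~\ref{sec:times} treats relaxation times, and Sec.~\ref{sec:conclusion} summarizes what remains open.
The appendices contain the complete proofs.

\section{Noisy spectral gap in the general framework}
\label{sec:general}
We consider $n$ bosons in $X\ge2$ modes.
They start in arbitrary normalized single-particle states $u^1,\dots,u^n\in\mathbb C^X$, chosen independently of the dynamics.
After $t$ steps the state is
\begin{align}
\ket{\psi_t}\propto\prod_{p=1}^n\hat b^\dagger(V_tu^p)\ket0,\qquad
V_t=Q_t\cdots Q_1,
\end{align}
where $\hat b^\dagger(u)=\sum_xu_x\hat b_x^\dagger$.
As in Ref.~\cite{MH}, the state is normalized for each realization, and realizations are not reweighted by the success probability of the postselection.
One step is
\begin{align}
Q_t=G_tU_t,\qquad G_t=\bigoplus_xe^{\beta z_{x,t}+i\varphi_{x,t}},\qquad0<\beta\le1.
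\label{eq:model}
\end{align}
We make three assumptions.

(i) The $z_{x,t}\in[-1/2,1/2]$ are i.i.d.\ with a density $\rho\le\rho_{\max}$ of one of two types.
For \textit{smooth noise}, $\rho$ is absolutely continuous on $\mathbb R$ and $J=\int\rho'^2/\rho\,dz$ is finite.
An example is $\rho=2\cos^2(\pi z)$, with $J=4\pi^2$.
For \textit{box noise}, $\rho$ is uniform and we set $J=16X$.
The phases $\varphi_{x,t}$ are either all zero, or uniform on the circle and independent of everything else.
We call the latter case \textit{phase noise}.

(ii) The matrices $U_t$ satisfy $\|U_t\|\le1$ and $\|U_t^{-1}\|\le M$.
They are deterministic, or random and independent of each other and of the noise.
Unitary networks have $M=1$, and $M>1$ allows for additional losses.

(iii) There are an integer $D\ge1$ and $A>0$ with the following property.
For every $s$ and every two modes $x,x'$, some path $x=x_0,x_1,\dots,x_D=x'$ satisfies
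\begin{align}
\prod_{j=1}^D\overline{\left|[U_{s+j}]_{x_jx_{j-1}}\right|^{-1/2}}\le A^{-1/2},
\label{eq:connect}
\end{align}
where the overline is the ensemble average.
For a deterministic network, this says that any two modes are joined by a path of $D$ steps with amplitude at least $A$ in modulus.
Nothing is assumed about interference between paths.

From these data we define
\begin{align}
K=\ln\frac{MX\kappa^{D+1}}{A},\qquad
\gamma=\frac{\beta^2}{JX(4L+2)},
\label{eq:gamma}
\end{align}
where
\begin{align}
\begin{aligned}
\kappa&=22\rho_{\max}/\beta,&L&=K+\ln(22JX^2/\beta^2)&&\text{without phase noise},\\
\kappa&=11,&L&=K+\ln(60X^2)&&\text{with phase noise}.
\end{aligned}
\label{eq:L}
\end{align}
The amplitude $A$ is typically exponentially small in $D$, but it enters $\gamma$ only through its logarithm.

Let $\Lambda_{t,1}\ge\Lambda_{t,2}\ge\cdots$ be the singular values of $V_t$.
Our main result is that, under (i)--(iii),
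\begin{align}
\overline{\ln(\Lambda_{t,1}/\Lambda_{t,2})}\ge\gamma\,(t-D-1)-\ln(2X)\qquad\text{for all }t.
\label{eq:main}
\end{align}

The noisy spectral gap of Ref.~\cite{MH} is $\Delta=\lim_{t\to\infty}\overline{\Delta_t}$.
Here $\Delta_t=t^{-1}\ln|\lambda_{t,1}/\lambda_{t,2}|$, and $\lambda_{t,i}$ are the eigenvalues of $V_t$ in order of decreasing modulus.
Whenever we refer to $\Delta$, the $U_t$ are identically distributed, which includes a static $U_t=U$.
A theorem of Aoun and Sert \cite{AS} then shows that $\Delta_t$ converges almost surely and in mean to the difference of the first two Lyapunov exponents (Appendix~\ref{app:upper}).
Equation~(\ref{eq:main}) therefore gives
\begin{align}
\Delta\ge\gamma.
\label{eq:gap}
\end{align}
For unitary $U_t$, the same appendix gives the upper bound $\Delta\le\beta^2/2$.

We now outline the proof of Eq.~(\ref{eq:main}), which occupies Appendices~\ref{app:moment}--\ref{app:lower}.
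Restrict the input $v$ to a complex plane, whose states form a Bloch sphere.
The gain $\ln(\|V_tv\|/\|v\|)$ is a function on this sphere, and its Dirichlet energy is at most the logarithm of the ratio of the two singular values.
Revealing the noise one layer at a time splits the averaged energy into non-negative contributions from each layer.
The energy is conformally invariant, so the distortion produced by earlier layers, however large, drops out of each contribution.

The contribution of one layer is controlled by the averaged response $m_x(u)$ of the final gain to the noise on mode $x$, where $u$ is the state entering that layer.
Amplifying all modes equally only rescales the state, so $\sum_xm_x=1$.
On the other hand, every Bloch sphere contains a state with $u_x=0$, and $m_x$ is small within a distance $e^{-L}$ of that state.
Thus the $m_x$, whose sphere averages sum to one, must each nearly vanish on a small disk.
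In two dimensions this costs a total energy of at least order $1/(XL)$, which is the origin of Eq.~(\ref{eq:gamma}).

Several ingredients have precedents.
We use fractional moments as in Ref.~\cite{AM} and a variance bound of the type in Ref.~\cite{WA}.
Schenker \cite{Schenker} derived decay rates from lower bounds on fluctuations.
Dirichlet norms on the sphere and energies of measures have been used for random products in Refs.~\cite{DKW,GKM}.
The new step is the bound on the energy gained per layer, obtained from the sum rule and the zeros of $m_x$.

\section{Noisy spectral gap in concrete models}
\label{sec:models}
We first take the brickwork circuit of Ref.~\cite{Chen}, also studied in Appendix~G of Ref.~\cite{MH}.
The modes form a ring with even $X\ge4$, and $U$ consists of two staggered layers of two-mode unitary gates.
Suppose that all gate elements have modulus at least $\alpha>0$; both references have $\alpha=1/\sqrt2$.
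One step sends a mode to four consecutive modes with amplitudes at least $\alpha^2$, and each further step extends the reached interval by two modes on each side.
Hence (iii) holds with $D=\lceil X/4\rceil$ and $A=\alpha^{2D}$.
For all such $X$ and all $\beta\le1$, we obtain
\begin{align}
\Delta\ge c\times
\begin{cases}
\beta^2/[X^3\ln(2/\beta)]&\text{for box noise, as in Refs.~\cite{Chen,MH}},\\
\beta^2/[X^2\ln(2/\beta)]&\text{for smooth noise},\\
\beta^2/X^2&\text{for smooth noise with phase noise},
\end{cases}
\label{eq:1d}
\end{align}
where $c>0$ depends only on $\alpha$ and $\rho$.

More generally, let a unitary $U$ couple each mode to itself and to its neighbors on a graph of diameter $D$, with amplitudes at least $\alpha$.
Smooth noise with phase noise then gives $\Delta\ge c\beta^2/[X(D+\ln X)]$.
On a $d$-dimensional cubic lattice this is of order $\beta^2X^{-1-1/d}$.

Haar-random $U_t$ show that the general bound cannot be improved by a power of $X$.
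They already contain uniform phases.
Moreover, $|[U_t]_{xx'}|^2$ has density at most $X$, so (iii) holds with $D=1$ and $A^{-1/2}=4X^{1/4}/3$.
For smooth noise,
\begin{align}
\frac{c\beta^2}{X\ln X}\le\gamma\le\Delta\le\frac{6\beta^2}{X-1},
\label{eq:haar}
\end{align}
where the last inequality is derived in Appendix~\ref{app:upper}.

Finally, we consider the model in the main text of Ref.~\cite{MH},
\begin{align}
Q_t=\Big[\bigoplus_\eta e^{\beta z_{\eta,t}\sigma_1}\Big]U,\qquad
U=\bigoplus_{\eta'}
\begin{bmatrix}
e^{i\theta_1}\cos\theta_3&-e^{i\theta_2}\sin\theta_3\\
e^{-i\theta_2}\sin\theta_3&e^{-i\theta_1}\cos\theta_3
\end{bmatrix},
\label{eq:balanced}
\end{align}
where $\eta$ and $\eta'$ run over two staggered families of two-mode cells on a ring, $\sigma_1$ is a Pauli matrix, and $z_{\eta,t}$ is box noise.
We assume $X\ge6$ and $\sin\theta_3\cos\theta_3\ne0$, and use the eigenvectors $\mathbf e_{\eta\pm}$ of $\sigma_1$ as modes.
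Then $U$ couples each mode to both modes of each adjacent cell with amplitude $|\sin\theta_3|/2$, and to a mode of its own cell with amplitude at least $|\cos\theta_3|/\sqrt2$.
Thus (iii) holds with $D=\lfloor X/4\rfloor+1$.
If the modes $\mathbf e_{\eta\pm}$ suffer independent losses, Eq.~(\ref{eq:1d}) follows with $c$ depending on $\theta_3$ and $\rho$.
In Eq.~(\ref{eq:balanced}) itself their gains are exactly opposite, which violates (i).
For that case we prove only the fixed-size result in Eq.~(\ref{eq:power}) below.

\section{Bounds on relaxation times}
\label{sec:times}
The gap describes the limit $t\to\infty$ for one particle.
We now bound the time at which the many-boson state has bunched.
Let $\chi_t$ be a normalized left singular vector of $V_t$ for $\Lambda_{t,1}$.
The state
\begin{align}
\ket{B_t}=\frac{[\hat b^\dagger(\chi_t)]^n}{\sqrt{n!}}\ket0
\end{align}
depends on the noise but not on the input modes.
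Under (i)--(iii), for any $\epsilon,\delta\in(0,1)$, any $n$, and any $u^1,\dots,u^n$, Appendix~\ref{app:time} shows that
\begin{align}
\Pr\left(|\langle B_t|\psi_t\rangle|^2\ge1-\epsilon\right)\ge1-\delta
\quad\text{for each}\quad
t\ge\tau_*=\frac{26}{\gamma}\left\lceil\log_2\frac4\delta\right\rceil\left(K+\ln\frac{6n}{\epsilon\delta}\right).
\label{eq:time}
\end{align}
Assumption (iii) is needed here only for layers up to time $t$.
In the identically distributed case, $\chi_t$ approaches the dominant eigenmode used in Ref.~\cite{MH}.
Indeed, the sine of the angle between them is at most $\Lambda_{t,2}/|\lambda_{t,1}|$, which is almost surely $e^{-\Delta t+o(t)}$.

For the brickwork circuit with fixed $\epsilon$ and $\delta$, we have $\tau_*=\mathcal O[\beta^{-2}X^2(X+\ln n)]$ for smooth noise with phase noise.
Box noise multiplies this by $X$, and the absence of phase noise by $\ln^2(2/\beta)$.
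On the event in Eq.~(\ref{eq:time}), the output distribution is within total variation distance $\sqrt\epsilon$ of $n$ independent draws from $|\chi_t(x)|^2$.
Approximate boson sampling is therefore classically easy beyond a polynomial depth.

This conclusion does not depend on spatial localization.
Reference~\cite{Chen} also considers layers of balanced beam splitters on uniformly random pairings of the modes, and suggests that sampling is hard in the delocalized phase at weak noise.
Suppose that $k$ modes can be reached from a given mode.
The next layer adds $j\le k$ modes, with $\overline j=k(X-k)/(X-1)$.
The quantity $X/k-1$ drops by at least $Xj/(2k^2)$, so its average is at least halved.
A given window of $D$ layers thus fails to connect all pairs with probability at most $X^32^{-D}$.
Take $D=\lceil\log_2(X^3t/\delta)\rceil$ and $A=2^{-D/2}$, and condition on the pairings.
Equation~(\ref{eq:time}) then gives bunching with probability at least $1-2\delta$ from a depth of $X^2\beta^{-2}$ times logarithmic factors.
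Any hardness of approximate sampling at weak noise must disappear beyond this depth.

We turn to the power law proposed in Ref.~\cite{MH} for $\tau_\Delta\propto1/\Delta$.
For unitary networks, $\gamma\le\Delta\le\beta^2/2$ already proves $\tau_\Delta\propto\beta^{-2}$, up to constants with phase noise and up to a factor $\ln(1/\beta)$ without it.
At fixed size the logarithm can be removed.
Consider either Eq.~(\ref{eq:model}) with a static unitary $U$ satisfying (iii), or Eq.~(\ref{eq:balanced}) under the conditions stated there.
Then there are $c_0,\beta_0>0$, depending on $X$, $U$, and $\rho$, such that
\begin{align}
c_0\beta^2\le\Delta\le\beta^2/2\qquad\text{for }\beta\le\beta_0.
\label{eq:power}
\end{align}
This covers both models of Ref.~\cite{MH}.
Its proof in Appendix~\ref{app:weak} combines standard limit theorems, in the spirit of Ref.~\cite{SSB}, and gives no control of the size dependence.

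\section{Conclusion}
\label{sec:conclusion}
We have proved that independent on-site losses open a noisy spectral gap of at least $\gamma$ in every network satisfying (ii) and (iii), including deterministic local circuits.
In such circuits every Fock state is absorbed into the fluctuating bunching state in a time polynomial in $X$ and logarithmic in $n$.

Three questions remain.
In one dimension, our best bound is of order $X^{-2}$, whereas Ref.~\cite{MH} observed $X^{-1}$ numerically for Eq.~(\ref{eq:balanced}).
For exactly balanced gain and loss, the sum rule is unavailable and we have no polynomial bound.
Finally, unlike Refs.~\cite{BDQ,Drogin}, we control only the first Lyapunov gap.
This suffices for bosons, but fermions would require the gaps inside the spectrum.

\begin{thebibliography}{99}
\bibitem{Chen} X. Chen, Non-unitary free boson dynamics and the boson sampling problem, arXiv:2110.12230.
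\bibitem{AA} S. Aaronson and A. Arkhipov, Theory Comput. \textbf{9}, 143 (2013).
\bibitem{MH1} K. Mochizuki and R. Hamazaki, Phys. Rev. Research \textbf{5}, 013177 (2023).
\bibitem{MH} K. Mochizuki and R. Hamazaki, Absorption to fluctuating bunching states in non-unitary boson dynamics, arXiv:2308.04716.
\bibitem{GR} Y. Guivarc'h and A. Raugi, Z. Wahrsch. Verw. Gebiete \textbf{69}, 187 (1985).
\bibitem{GM} I. Ya. Gol'dsheid and G. A. Margulis, Russ. Math. Surv. \textbf{44}(5), 11 (1989).
\bibitem{BQ} Y. Benoist and J.-F. Quint, \textit{Random Walks on Reductive Groups} (Springer, 2016).
\bibitem{Newman} C. M. Newman, Commun. Math. Phys. \textbf{103}, 121 (1986).
\bibitem{SB} H. Schulz-Baldes, Geom. Funct. Anal. \textbf{14}, 1089 (2004).
\bibitem{SSB} C. Sadel and H. Schulz-Baldes, Ann. Probab. \textbf{38}, 2224 (2010).
\bibitem{BDQ} S. Bednarski, J. DeWitt, and A. Quas, Effective gaps between singular values of non-stationary matrix products subject to non-degenerate noise, arXiv:2507.04058.
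\bibitem{Drogin} R. Drogin, Quantitative Furstenberg theory for large random matrices, arXiv:2608.22543.
\bibitem{AS} R. Aoun and C. Sert, Law of large numbers for the spectral radius of random matrix products, Amer. J. Math. \textbf{143}, 995 (2021), arXiv:1908.07469.
\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157}, 245 (1993).
\bibitem{WA} J. Wehr and M. Aizenman, J. Stat. Phys. \textbf{60}, 287 (1990).
\bibitem{Schenker} J. Schenker, Commun. Math. Phys. \textbf{290}, 1065 (2009).
\bibitem{DKW} T.-C. Dinh, L. Kaufmann, and H. Wu, Products of random matrices: a dynamical point of view, Pure Appl. Math. Q. \textbf{17}, 933 (2021).
\bibitem{GKM} A. Gorodetski, V. Kleptsyn, and G. Monakov, H\"older regularity of stationary measures, arXiv:2209.12342.
\bibitem{FK} H. Furstenberg and H. Kesten, Ann. Math. Stat. \textbf{31}, 457 (1960).
\bibitem{SV1} D. W. Stroock and S. R. S. Varadhan, Limit theorems for random walks on Lie groups, Sankhy\=a A \textbf{35}, 277 (1973).
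\bibitem{SV2} D. W. Stroock and S. R. S. Varadhan, in \textit{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol. 3 (1972), p. 333.
\end{thebibliography}

\appendix

\section{Fractional moments of the relative gain}
\label{app:moment}
In the appendices, $\E$ denotes the ensemble average and $\mathbf e_x$ the unit vector of mode $x$.
Let $W=Q_t\cdots Q_{s+1}$ with $t-s\ge D+1$.
We show that every unit vector $u$ satisfies
\begin{align}
\E\left[(\|W\|/\|Wu\|)^{1/2}\right]\le e^{K/2}.
\label{eq:moment}
\end{align}

First, a diagonal element $g$ of $G_t$ obeys
\begin{align}
\E|ag+a'|^{-1/2}\le(\kappa e^{-1/2})^{1/2}|a|^{-1/2}\qquad(a,a'\in\mathbb C,\ a\neq0).
\label{eq:one}
\end{align}
Without phase noise, $g$ is real with density at most $\mu=e^{1/2}\rho_{\max}/\beta$.
The average of $|g+a'/a|^{-1/2}$ is then at most $2\mu\int_0^{1/(2\mu)}y^{-1/2}dy=\sqrt{8\mu}$, and $8e<22$.
With phase noise, we use $|g|\ge e^{-1/2}$ and $|e^{i\varphi}-w|\ge|\sin(\varphi-\arg w)|$.
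The angular average of $|\sin\varphi|^{-1/2}$ is at most $2$, and $4e<11$.

Next, write $W=W'W''$ with $W''=Q_{s+D+1}\cdots Q_{s+1}$, and condition on $W'$ and $U_{s+1}$.
If $w$ is a top right singular vector of $W'$, then $\|Wu\|\ge\|W'\|\,|w^\dagger W''u|$.
Since $\|W''\|\le e^{(D+1)/2}$,
\begin{align}
\|W\|/\|Wu\|\le e^{(D+1)/2}/|w^\dagger W''u|.
\label{eq:ratio}
\end{align}
Choose modes with $|[U_{s+1}u]_{x_0}|\ge1/(M\sqrt X)$ and $|w_{x_D}|\ge1/\sqrt X$, and join them by a path satisfying Eq.~(\ref{eq:connect}) for $U_{s+2},\dots,U_{s+D+1}$.
The amplitude $w^\dagger W''u$ is affine in each of the variables $g_j=[G_{s+1+j}]_{x_jx_j}$, $j=0,\dots,D$.
The coefficient of $g_0g_1\cdots g_D$ is
\begin{align}
w_{x_D}^*\,[U_{s+1}u]_{x_0}\prod_{j=1}^D[U_{s+1+j}]_{x_jx_{j-1}}.
\end{align}
We apply Eq.~(\ref{eq:one}) to $g_0,\dots,g_D$ in turn and then average over the network.
This gives $\E|w^\dagger W''u|^{-1/2}\le[(\kappa e^{-1/2})^{D+1}MX/A]^{1/2}$.
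Together with Eq.~(\ref{eq:ratio}), it proves Eq.~(\ref{eq:moment}).

For a fixed final time $t$, define
\begin{align}
\Psi_s(u)=\E\ln\|Q_t\cdots Q_{s+1}u\|,\qquad\Psi_t(u)=\ln\|u\|.
\end{align}
These functions are smooth for $u\ne0$, because the products range over a compact set of invertible matrices.
They satisfy $\Psi_s(au)=\Psi_s(u)+\ln|a|$.
For $s\le t-D-1$, Eq.~(\ref{eq:moment}) has three consequences:
\begin{gather}
\Pr\left(\|W\|\|u\|>e^y\|Wu\|\right)\le e^{(K-y)/2},\label{eq:tail}\\
\E\ln\|W\|-K\le\Psi_s(u)-\ln\|u\|\le\E\ln\|W\|,\label{eq:osc}\\
|\Psi_s(u)-\Psi_s(u')|\le\left[\frac{e^K\|u-u'\|}{\min(\|u\|,\|u'\|)}\right]^{1/2}.\label{eq:holder}
\end{gather}
The first two follow from the Markov and Jensen inequalities.
The third follows from $\|Wu'\|\le\|Wu\|+\|W\|\|u-u'\|$ and $\ln(1+y)\le\sqrt y$.

\section{Dirichlet energy on the Bloch sphere}
\label{app:energy}
\subsection{Definition and upper bounds}
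Let $P\subset\mathbb C^X$ be a plane, that is, a two-dimensional complex subspace.
A function on its Bloch sphere is a smooth real function on $P\setminus\{0\}$ with $f(av)=f(v)$ for all complex $a\ne0$.
Given a basis $v_0,v_1$ of $P$, we set
\begin{align}
\En_P(f)=\frac1{2\pi}\int_{\mathbb C}|\nabla_\zeta f(v_0+\zeta v_1)|^2d^2\zeta
=\frac1{2\pi}\int\left[(\partial_yf)^2+(\partial_\vartheta f)^2\right]dy\,d\vartheta,
\end{align}
where $\zeta=e^{y+i\vartheta}$.
A change of basis acts on $\zeta$ by a M\"obius map, which is conformal and preserves the integral.
Hence $\En_P$ does not depend on the basis, and for every invertible $V$,
\begin{align}
\En_P(f\circ V)=\En_{VP}(f).
\label{eq:conformal}
\end{align}

Let $r(V,P)\ge0$ be the logarithm of the ratio of the two singular values of $V$ restricted to $P$.
Put $S(y)=e^{2y}/(1+e^{2y})$.
In the basis of right singular vectors, $\ln(\|Vv\|/\|v\|)$ depends only on $y$, with derivative $S(y-r)-S(y)$.
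This derivative lies in $[-1,0]$ and has integral $-r$.
Therefore
\begin{align}
\En_P\big(\ln\|Vv\|-\ln\|v\|\big)\le r(V,P).
\label{eq:energy-r}
\end{align}

For $s\le t-D-1$ we also have
\begin{align}
\En_P\big(\Psi_s(v)-\ln\|v\|\big)\le K.
\label{eq:energy-K}
\end{align}
Indeed, $(2\pi)^{-1}\nabla_\zeta^2\ln\|W(v_0+\zeta v_1)\|$ is a probability density for every invertible $W$.
For $f=\Psi_s-\ln\|\cdot\|$, the function $(2\pi)^{-1}\nabla^2f$ is thus a difference of two probability densities.
Integration by parts on the sphere gives $\En_P(f)\le\max f-\min f$, which is at most $K$ by Eq.~(\ref{eq:osc}).

\subsection{Lower bound from a small circle}
Now let $v_0,v_1$ be orthonormal, and let $f^\circ(y)$ be the average of $f$ over $\vartheta$.
The uniform average over the sphere is $\langle f\rangle=\int f^\circ S'dy$, and it is the same for all orthonormal bases.
We have
\begin{align}
\langle f\rangle-f^\circ(-L)=\int_{-L}^\infty(1-S)\,\partial_yf^\circ\,dy-\int_{-\infty}^{-L}S\,\partial_yf^\circ\,dy.
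\end{align}
Since $S\le e^{2y}$ and $1-S\le\min(1,e^{-2y})$, the squared weights integrate to at most $L+1/2$.
Moreover, $\int(\partial_yf^\circ)^2dy\le\En_P(f)$.
The Cauchy-Schwarz inequality gives
\begin{align}
\En_P(f)\ge\frac{[\langle f\rangle-f^\circ(-L)]^2}{L+1/2}.
\label{eq:capacity}
\end{align}

\subsection{From planes to the full matrix}
Let $V$ be invertible with leading singular values $\Lambda_1\ge\Lambda_2$.
Let $Y_V$ be the $X\times2$ matrix of the corresponding right singular vectors, and let the columns of $Y_P$ be an orthonormal basis of $P$.
Put $\xi=-\ln|\det(Y_V^\dagger Y_P)|\ge0$.
The singular values of $V$ on $P$ have product at least $\Lambda_1\Lambda_2e^{-\xi}$, and the larger one is at most $\Lambda_1$.
Hence
\begin{align}
r(V,P)\le\ln(\Lambda_1/\Lambda_2)+\xi,\qquad\E_P\,\xi\le\ln(2X),
\label{eq:plane}
\end{align}
where $\E_P$ averages over uniformly random planes.
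To check the second inequality, generate $P$ by an $X\times2$ standard complex Gaussian matrix $\Gamma$.
Then $e^{2\xi}=\det(\Gamma^\dagger\Gamma)/|\det(Y_V^\dagger\Gamma)|^2$.
The numerator has mean $X(X-1)$.
The denominator is a product of independent gamma variables of shapes $1$ and $2$, so its logarithm has mean $1-2\gamma_{\rm Euler}>-0.16$.

\section{Lower bound on the noisy spectral gap}
\label{app:lower}
Fix $t>D+1$ and a plane $P$; for smaller $t$, Eq.~(\ref{eq:main}) is trivial.
Let $\F_s$ contain the randomness of the first $s$ steps, and define
\begin{align}
f_s(v)=\E\left[\ln\frac{\|V_tv\|}{\|v\|}\,\middle|\,\F_s\right]=\Psi_s(V_sv)-\ln\|v\|,\qquad v\in P.
\end{align}
We prove that
\begin{align}
\E[\En_P(f_s)\,|\,\F_{s-1}]\ge\En_P(f_{s-1})+\gamma\qquad(1\le s\le t-D-1).
\label{eq:drift}
\end{align}
Since $f_s$ is a martingale and $\En_P$ is a quadratic form, this is equivalent to $\E[\En_P(f_s-f_{s-1})|\F_{s-1}]\ge\gamma$.

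\subsection{Responses and their sum rule}
Write $z_x=z_{x,s}$.
We introduce an auxiliary probability density $q$ and the random variables
\begin{align}
h_x=-\frac{q'(z_x)}{\rho(z_x)}\prod_{x'\ne x}\frac{q(z_{x'})}{\rho(z_{x'})}.
\end{align}
We choose $q$ so that
\begin{align}
\E h_x=0,\qquad\E[h_xh_{x'}]=0\quad(x\ne x'),\qquad\E h_x^2\le J.
\label{eq:h}
\end{align}
For smooth noise, $q=\rho$ works.
For box noise, let $q$ be the symmetric trapezoid that vanishes at $\pm1/2$ and has ramps of width $1/X$.
Its height is $H=(1-1/X)^{-1}$.
The first two relations follow from $\int q'=\int qq'=0$.
The third follows from $\int q'^2=2XH^2$, $\int q^2\le H$, and $H^{X+1}\le8$.

Define the response
\begin{align}
m_x(u)=\beta^{-1}\E[h_x\Psi_s(G_su)]=\beta^{-1}\E_q[\partial_{z_x}\Psi_s(G_su)].
\label{eq:m}
\end{align}
In $\E_q$, the $z_x$ are i.i.d.\ with density $q$ and the phases keep their distribution.
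The second equality is integration by parts, with no boundary terms because $q(\pm1/2)=0$.
The function $m_x$ is invariant under $u\to au$.
Shifting every $z_x$ by $y$ adds $\beta y$ to $\Psi_s(G_su)$, so
\begin{align}
\sum_xm_x(u)=1.
\label{eq:sum}
\end{align}

\subsection{Response of an almost empty mode}
We claim that
\begin{align}
|m_x(u)|\le\frac1{2X}\qquad\text{if }|u_x|\le e^{-L}\|u\|.
\label{eq:small}
\end{align}
Take $\|u\|=1$ and put $u'=u-u_x\mathbf e_x$.
Then $\|G_su\|\ge\|G_su'\|\ge e^{-1/2}/2$ and $\|G_su-G_su'\|\le e^{1/2-L}$.

Suppose first that there is no phase noise.
The vector $G_su'$ does not depend on $z_x$, so $\E[h_x\Psi_s(G_su')]=0$.
We subtract this from Eq.~(\ref{eq:m}) and use Eqs.~(\ref{eq:holder}) and (\ref{eq:h}).
The result is $|m_x|\le\beta^{-1}(2Je^{1+K-L})^{1/2}$, which is below $1/(2X)$ by Eq.~(\ref{eq:L}).

With phase noise, fix the noise on the other modes.
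Let $F(y)$ be the average of $\Psi_s(G_su'+e^{y+i\varphi}u_x\mathbf e_x)$ over $\varphi$.
As the circular mean of a subharmonic function, $F$ is convex and non-decreasing, with $F(-\infty)=\Psi_s(G_su')$.
For $y\le1/2$, Eq.~(\ref{eq:holder}) gives
\begin{align}
0\le F'(y)\le F(y+1)-F(-\infty)\le(2e^{2+K-L})^{1/2}\le\frac1{2X}.
\end{align}
Since $m_x=\E_qF'(\beta z_x)$, Eq.~(\ref{eq:small}) holds in this case too.

\subsection{Energy gained in one step}
Let $P'$ be any plane.
For each $x$, choose an orthonormal basis $v_0,v_1$ of $P'$ with $[v_0]_x=0$.
This is possible because it imposes one linear condition in two dimensions.
Equation~(\ref{eq:small}) applies on the circle $|\zeta|=e^{-L}$, so $|m_x^\circ(-L)|\le1/(2X)$ in this basis.
The sphere average does not depend on the basis, and Eq.~(\ref{eq:sum}) gives
\begin{align}
\sum_x\left[\langle m_x\rangle-m_x^\circ(-L)\right]\ge\frac12.
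\end{align}
The squares of these $X$ terms sum to at least $1/(4X)$.
By Eq.~(\ref{eq:capacity}),
\begin{align}
\sum_x\En_{P'}(m_x)\ge\frac1{X(4L+2)}\qquad\text{for every plane }P'.
\label{eq:key}
\end{align}

Now let $\E'$ be the average conditioned on $\F_{s-1}$ and $U_s$, and take $P'=U_sV_{s-1}P$.
By Eqs.~(\ref{eq:h}) and (\ref{eq:m}), $\E'[h_x(f_s-f_{s-1})(v)]=\beta m_x(U_sV_{s-1}v)$.
We apply Bessel's inequality for the orthogonal family $\{h_x\}$ to the gradient of $f_s-f_{s-1}$ at each point, and integrate over the sphere.
With Eqs.~(\ref{eq:conformal}) and (\ref{eq:key}), this gives
\begin{align}
\E'\,\En_P(f_s-f_{s-1})\ge\frac{\beta^2}J\sum_x\En_{P'}(m_x)\ge\gamma,
\end{align}
which proves Eq.~(\ref{eq:drift}).

The last $D+1$ steps cannot decrease the averaged energy.
Summing over $s$ and using Eq.~(\ref{eq:energy-r}), we find
\begin{align}
\E\,r(V_t,P)\ge\E\,\En_P(f_t)\ge\gamma(t-D-1)
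\end{align}
for every $P$.
Averaging over $P$ with Eq.~(\ref{eq:plane}) proves Eq.~(\ref{eq:main}).

\section{Existence of the gap and upper bounds}
\label{app:upper}
For i.i.d.\ $Q_t$, the Lyapunov exponents $e_i=\lim t^{-1}\ln\Lambda_{t,i}$ exist almost surely \cite{FK}.
Theorem~1.1 of Ref.~\cite{AS} concerns i.i.d.\ invertible complex matrices for which $\ln\max(\|Q_t\|,\|Q_t^{-1}\|)$ has a finite second moment.
It states that $t^{-1}\ln|\lambda_{t,1}|\to e_1$ almost surely, with no irreducibility assumption.
Applied to the second exterior power, it gives $t^{-1}\ln|\lambda_{t,1}\lambda_{t,2}|\to e_1+e_2$.
Thus $\Delta_t\to e_1-e_2$.
All these quantities are bounded in our models, so their averages converge too.

Suppose that the $U_t$ are unitary.
Subtracting the mean of $z_{x,t}$ only rescales $V_t$, so we may assume $\E\ln|\det V_t|=0$.
Hoeffding's lemma gives $\E e^{\pm2\beta z_{x,t}}\le e^{\beta^2/2}$.
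Averaging the squared Frobenius norm one layer at a time yields
\begin{align}
\E\|V_t^{\pm1}\|^2\le Xe^{\beta^2t/2}.
\label{eq:second}
\end{align}
Since $|\det V_t|\le\Lambda_{t,1}\Lambda_{t,2}^{X-1}$, we obtain
\begin{align}
\E\ln\frac{\Lambda_{t,1}}{\Lambda_{t,2}}\le\frac X{X-1}\E\ln\Lambda_{t,1}\le\frac{\beta^2t}2+\ln X.
\end{align}
Hence $\Delta\le\beta^2/2$.
This argument does not use independence between modes, so it also applies to Eq.~(\ref{eq:balanced}).

For Haar-random $U_t$, isotropy gives $e_1=\E\ln\|Gu\|$ and $e_1+e_2=\E\ln\|Gu\wedge Gv\|$, as in Ref.~\cite{Newman}.
Here $G=G_1$, and $(u,v)$ is an independent uniformly random orthonormal pair.
Therefore
\begin{align}
\Delta=\frac12\E\ln\left(1+\frac{|u^\dagger G^\dagger Gv|^2}{\|Gu\wedge Gv\|^2}\right)
\le\frac{e^{2\beta}}2\E|u^\dagger(G^\dagger G-\cosh\beta)v|^2
\le\frac{e^{2\beta}\sinh^2\beta}{2(X-1)}.
\end{align}
For $\beta\le1$ this is below $6\beta^2/(X-1)$, as stated in Eq.~(\ref{eq:haar}).

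\section{Absorption time of many-boson states}
\label{app:time}
To prove Eq.~(\ref{eq:time}), we set
\begin{gather}
y=K+2\ln\frac{6n}\delta,\qquad R'=y+\frac12\ln\frac n\epsilon,\qquad R=R'+y+2\ln(2X),\nonumber\\
B=2R+4K,\qquad\ell=\lceil2B/\gamma\rceil,\qquad k=\lceil\log_2(4/\delta)\rceil.
\end{gather}
The constant $K$ exceeds each of $\ln(2X)$, $D+1$, and $1+\ln M$.
Also $\gamma\le1$, since $J\ge4$; for smooth noise this follows from $\sqrt J\ge\int|\rho'|\ge2$.
Hence $B\le12[K+\ln(6n/\epsilon\delta)]$, and $t\ge\tau_*$ implies $k\ell\le t-D-1$.

\subsection{Separation of singular values}
Fix a plane $P$, and let $\sigma$ be the first time at which $r_s=r(V_s,P)\ge R$.
One step changes $r_s$ by at most $1+\ln M\le K$.
For $s\le\min(\sigma,t-D-1)$, we split $f_s$ into $\Psi_s(V_sv)-\ln\|V_sv\|$ and $\ln(\|V_sv\|/\|v\|)$.
Equations~(\ref{eq:conformal})--(\ref{eq:energy-K}) give
\begin{align}
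\En_P(f_s)\le2K+2r_s\le B.
\end{align}
By Eq.~(\ref{eq:drift}), $\En_P(f_s)-\gamma s$ is a submartingale up to time $t-D-1$.
On the event $\sigma>s_0$, with $s_0+\ell\le t-D-1$, optional stopping at $\min(\sigma,s_0+\ell)$ yields
\begin{align}
B\ge\gamma\ell\,\Pr(\sigma>s_0+\ell\,|\,\F_{s_0}).
\end{align}
The conditional probability is thus at most $1/2$, and $\Pr(\sigma>k\ell)\le2^{-k}$.

We next show that the separation persists.
Condition on $\F_s$ with $\sigma=s\le k\ell$.
Let $u$ be the top left singular vector of $V_s$ restricted to $P$, and let $W=Q_t\cdots Q_{s+1}$.
Applying $W$ multiplies the larger singular value by at least $\|Wu\|$ and the smaller one by at most $\|W\|$.
Hence $r_t\ge R-\ln(\|W\|/\|Wu\|)$.
Since $W$ is independent of $\F_s$, Eq.~(\ref{eq:tail}) gives
\begin{align}
\Pr[r(V_t,P)<R-y]\le2^{-k}+\frac\delta{6n}.
\end{align}

This holds for every $P$, and so for an independent uniformly random $P$.
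For each $V_t$, Eq.~(\ref{eq:plane}) and the Markov inequality show that $\xi\le2\ln(2X)$ with probability at least $1/2$ over $P$.
Therefore
\begin{align}
\Pr[\ln(\Lambda_{t,1}/\Lambda_{t,2})<R']\le2^{1-k}+\frac{2\delta}{6n}.
\label{eq:separated}
\end{align}

\subsection{Fidelity}
By Eq.~(\ref{eq:tail}), $\|V_tu^p\|\ge e^{-y}\Lambda_{t,1}$ for all $p$, except with probability at most $\delta/6$.
Together with Eq.~(\ref{eq:separated}), the total failure probability is at most $\delta$.
Outside these events, put $v^p=V_tu^p/\|V_tu^p\|$.
The component of $V_tu^p$ orthogonal to $\chi_t$ has norm at most $\Lambda_{t,2}$, so
\begin{align}
1-|\chi_t^\dagger v^p|^2\le e^{2y-2R'}=\epsilon/n.
\end{align}
The state $\ket{\psi_t}$ is the normalized projection of $v^1\otimes\cdots\otimes v^n$ onto the symmetric subspace.
This projection preserves the overlap with $\chi_t^{\otimes n}$ and does not increase the norm.
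Thus
\begin{align}
|\langle B_t|\psi_t\rangle|^2\ge\prod_p|\chi_t^\dagger v^p|^2\ge1-\epsilon,
\end{align}
which proves Eq.~(\ref{eq:time}).

\section{Weak-noise limit at fixed size}
\label{app:weak}
We prove the lower bound in Eq.~(\ref{eq:power}).
The case with phase noise follows from Eq.~(\ref{eq:gap}).
Up to a scalar factor, the remaining models have the form $Q_t=\exp(\beta\sum_az_{a,t}Z_a)U$ with centered i.i.d.\ $z_{a,t}$.
Here $Z_x=\mathbf e_x\mathbf e_x^\dagger$ for Eq.~(\ref{eq:model}), and $Z_\eta=\mathbf e_{\eta+}\mathbf e_{\eta+}^\dagger-\mathbf e_{\eta-}\mathbf e_{\eta-}^\dagger$ for Eq.~(\ref{eq:balanced}).
In both cases $U$ satisfies (iii), and each mode is an eigenvector of some $Z_a$ with a simple eigenvalue.

We use two known results.

(a) Let $N_s$ be independent, centered, uniformly bounded random Hermitian matrices whose covariances converge in Ces\`aro mean to $C$.
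As $\beta\to0$ with $T=\lfloor\tau/\beta^2\rfloor$, the product $e^{\beta N_T}\cdots e^{\beta N_1}$ converges in law to $Y_\tau$ \cite{SV1}.
Here $Y$ solves the Stratonovich equation $dY=d\mathcal B\circ Y$ with $Y_0=I$, and $\mathcal B$ is a Hermitian Brownian motion with covariance $C$.
The support of $Y_1$ is the closure of the group generated by $\exp(\mathfrak l)$, where $\mathfrak l$ is the range of $C$ \cite{SV2}.

(b) Let $Y_\tau$, $\tau\in\mathbb N$, be products of i.i.d.\ invertible complex matrices with $\E\ln\max(\|Y_1\|,\|Y_1^{-1}\|)<\infty$.
Suppose that the semigroup generated by the support preserves no finite union of proper non-zero subspaces.
Suppose also that it contains a matrix with a simple eigenvalue that strictly exceeds all others in modulus.
Then the first two Lyapunov exponents satisfy $\ell_1>\ell_2$, and $\tau^{-1}\E\ln\|Y_\tau u\|\to\ell_1$ uniformly over unit vectors $u$ \cite{GR,BQ}.

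The matrix $U^{-T}V_T$ has the form in (a), with $N_s=\sum_az_{a,s}U^{-s}Z_aU^s$.
The covariance of $N_s$ is a trigonometric polynomial in $s$, so $C$ exists.
A real trigonometric polynomial with zero mean square over the integers vanishes at every integer.
Hence $\mathfrak l$ is the real span of all $U^{-s}Z_aU^s$, $s\in\mathbb Z$.

Let $\Pi\ne0$ be the orthogonal projector onto a subspace invariant under $\mathfrak l$.
The elements of $\mathfrak l$ are Hermitian, so $\Pi_s=U^s\Pi U^{-s}$ commutes with every $Z_a$ and is therefore diagonal in the modes.
Since $\Pi_{s+1}U=U\Pi_s$, a path of non-zero amplitude that starts in the support of $\Pi_0$ lies in the support of $\Pi_s$ after $s$ steps.
Assumption (iii) then forces $\Pi_D=I$, and so $\Pi=I$.

The group in (a) is thus irreducible.
It is also connected, so it cannot permute a finite family of subspaces without fixing each of them.
It contains $e^{Z_a}$, whose largest eigenvalue is simple.
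By (b), there is an integer $\tau$ with
\begin{align}
c_1=2\inf_{\|u\|=1}\E\ln\|Y_\tau u\|-\E\ln\|{\wedge^2}Y_\tau\|>0.
\end{align}
Equation~(\ref{eq:second}) makes the corresponding logarithms for $V_T$ uniformly integrable.
Their averages therefore converge as $\beta\to0$.
The convergence holds along any convergent sequence of unit vectors, so it is uniform in $u$ by compactness.

Finally, splitting the dynamics into independent blocks of $T$ steps gives $Te_1\ge\inf_{\|u\|=1}\E\ln\|V_Tu\|$ and $T(e_1+e_2)\le\E\ln\|{\wedge^2}V_T\|$.
For sufficiently small $\beta$,
\begin{align}
\Delta=2e_1-(e_1+e_2)\ge\frac{c_1}{2T}\ge\frac{c_1}{2\tau}\beta^2.
\end{align}
Together with Appendix~\ref{app:upper}, this proves Eq.~(\ref{eq:power}).

\end{document}
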